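\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ab}{\bar\alpha}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Azimuthal decorrelation and momentum imbalance of photon-induced dijets from a single factorization formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study narrow anti-$k_T$ dijets with standard recombination, produced by photon fusion in ultra-peripheral heavy-ion collisions. We derive a factorization formula for the joint distribution of the azimuthal decorrelation $\delta\phi$ and the transverse momentum asymmetry. It holds for any ratio of $\delta\phi$ to the jet radius $R$ and for every direction $\phi_b$ of the Fourier vector. The known formulas for the decorrelation and for the imbalance $q_T$ are two of its limits, and the azimuthal divergence of the latter is absent. The resummation is next-to-next-to-leading logarithmic (NNLL) for $\delta\phi\sim R$. The additional logarithms that arise elsewhere are resummed at next-to-leading accuracy, with exact one-loop boundary terms. We show that the Fourier transform is independent of direction in the wedge $|\cos\phi_b|<R$ at NNLL, including non-global effects. We also find that the existing decorrelation formula has corrections of relative order $\alpha_s(\delta\phi/R)^{1-\eta}$, where $\eta$ is its Sudakov exponent. They are not suppressed for $\eta\geq1$, and the new formula includes them.}

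\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

In an ultra-peripheral collision (UPC) two nuclei pass without overlapping, and their Coulomb fields act as beams of nearly real photons \cite{Baltz}. The fusion of two such photons produces jets with no color in the initial state and no underlying event. The ATLAS collaboration has observed dijets in UPC events without forward neutrons and has measured the azimuthal angle $\Delta\phi_{jj}$ between them \cite{ATLAS}. Photon fusion is the simplest of the mechanisms that contribute to this sample.

Near the back-to-back limit, logarithms of $\delta\phi=\pi-\Delta\phi_{jj}$ must be resummed \cite{BDD,SYY}. For photon fusion this was done by Zhang, Dai and Shao \cite{ZDS} in Soft-Collinear Effective Theory (SCET), at next-to-leading logarithmic (NLL) accuracy. Their result has two restrictions. First, its collinear-soft mode has energy $p_T\delta\phi/R$, so it requires $\delta\phi\ll R$, while the measurement uses $R=0.4$ and extends to $\delta\phi\sim R$. Second, it describes only one component of the imbalance $\bm q_T$. The narrow-jet formula for the full vector contains an azimuthal integral that can diverge, and several prescriptions have been proposed to handle it \cite{Buffing,CSW,delCastillo}. Ref.~\cite{ZDS} left the relation between the two formulas open. The two kinds of Sudakov factor also differ for lepton pairs \cite{leptons}.

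For the standard jet axis, the recent study of diffractive dijets in ref.~\cite{diffractive} works at NLL and joins the regions $\delta\phi\ll R$ and $\delta\phi\gg R$ with a step function. Refs.~\cite{Hatta,Buonocore} keep the exact radius dependence of one soft emission, but do not separate the scales associated with $R$. Higher accuracy has been reached with the winner-take-all (WTA) axis \cite{Chien,Fang,Fu}, which defines a different observable. In that case ref.~\cite{Fu} also treats $\bm q_T$, with separate soft modes for the two components of the Fourier vector. The closest work to ours is ref.~\cite{GSWZ}. It factorizes the angular decorrelation of inclusive jets in $e^+e^-$ collisions for angles of order $R$, and computes the transverse-momentum-dependent (TMD) jet function at one loop. We also use ideas from the joint resummation of threshold and transverse momentum logarithms for color singlets \cite{LSV,LWZ,LNZ}.

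In this paper we derive one formula, eq.~\eqref{eq:master}, for both components of the imbalance. It is valid uniformly in $\delta\phi/R$ and in the direction of the Fourier vector, so it removes both restrictions. Its resummed form, eqs.~\eqref{eq:res} and \eqref{eq:gres}, has no azimuthal divergence, and for $\delta\phi\sim R$ it reaches next-to-next-to-leading logarithmic (NNLL) accuracy. We use it to determine the size of the corrections to the formula of ref.~\cite{ZDS}, and to establish the relation between the one- and two-dimensional resummations.

Section~\ref{sec:born} defines the Born process and the observables. Section~\ref{sec:fac} derives the factorization and resummation formulas, and section~\ref{sec:results} works out their consequences. Section~\ref{sec:concl} concludes. The appendices contain the one-loop calculations and the anomalous dimensions.

\section{Quark pair production and dijet observables}\label{sec:born}

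At lowest order two photons produce a massless quark and antiquark with transverse momentum $P$ and rapidities $y_{1,2}$. The pair has mass $M=2P\cosh(\Delta y/2)$, and we take $\Delta y=y_1-y_2$ to be of order one. The initial state enters through
\begin{equation}
\tilde B(\bm b)=\int\dd^2\bm k_T\,e^{i\bm b\cdot\bm k_T}\,\frac{\dd\sigma_0}{\dd^2\bm k_T\,\dd P\,\dd y_1\dd y_2},
\end{equation}
where $\bm k_T$ is the total transverse momentum of the photons. Here $\sigma_0$ is the equivalent-photon cross section of section 2 of ref.~\cite{ZDS}. Its explicit form is not needed. As in that paper we consider the $q\bar q$ channel. The channel $\gamma\gamma\to gg$ is of relative order $\alpha_s^2$ and does not contribute at NNLL.

Jets are defined by the anti-$k_T$ algorithm \cite{antikt} with four-momentum recombination. We select the hardest jet and the hardest jet in the opposite transverse half-plane.\footnote{In the back-to-back region these are the two hardest jets of the event through $\mathcal O(\alpha_s^2)$. A difference requires at least two jets on one side and three on the other.} Their labels are not ordered in $p_T$. We give $\delta\phi$ a sign and define
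\begin{equation}
\lambda=\ln\frac{p_{1T}}{p_{2T}},\qquad p_T=\sqrt{p_{1T}p_{2T}} .
\end{equation}
With jet 1 along the $y$ axis, the imbalance is $\bm q_T\simeq p_T(\delta\phi,\lambda)$.

Radiation outside the jets makes $p_T$ smaller than $P$. We therefore allow for a smooth weight in $p_T$, written as a superposition of powers $p_T^{2a}$ with $\mathrm{Re}\,a\ge0$ and $a=\mathcal O(1)$. For each power we define $\Sigma$ by
\begin{equation}\label{eq:Sigma}
\int\frac{\dd\sigma}{\dd y_1\dd y_2}\,p_T^{2a}\,e^{i(n\,\delta\phi+m\lambda)}=\int\dd P\,P^{2a}\,\Sigma(\bm b),\qquad \bm b=\frac{(n,m)}{P}=b\,(\sin\phi_b,\cos\phi_b).
\end{equation}
The superposition over $a$ is taken before the integral over $P$. The $\delta\phi$ distribution is the inverse transform of the slice $m=0$.

We use the notation
\begin{gather}
\mu_j=PR,\qquad \mu_b=\frac{b_0}{b},\qquad \xi=b\mu_j,\qquad c=|\cos\phi_b|,\qquad N_{1,2}=a\pm im,\notag\\
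b_0=2e^{-\gamma_E},\qquad \bar N=Ne^{\gamma_E},\qquad L_b=\ln\frac{\mu^2}{\mu_b^2},\qquad \ab=\frac{\alpha_sC_F}{\pi}.
\end{gather}
The region $\delta\phi\sim R$ corresponds to $\xi\sim1$. Our only expansion is in
\begin{equation}
\kappa=\max\Big(R,\frac1{bP}\Big)\ll1 ,
\end{equation}
with $\xi$ and $c$ arbitrary. Estimates of power corrections are meant order by order in $\alpha_s$ and up to logarithms.

\section{Factorization and resummation for both components of the imbalance}\label{sec:fac}

Ref.~\cite{ZDS} distinguishes a direct method, which resums $\delta\phi$ alone, from an indirect method, which starts from $\bm q_T$. The difference is visible in a single emission outside the jets. If it has momentum fraction $x$ and a small azimuthal angle $\theta_x$ from jet 1, its Fourier phase is
\begin{equation}\label{eq:phase}
\bm b\cdot\bm k\simeq x\,bP\,(\cos\phi_b+\theta_x\sin\phi_b).
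\end{equation}
The direct method has only the second term. The indirect method drops that term, because $\theta_x\sim R$ at the jet boundary. This expansion fails for $c\lesssim R$, and the $\delta\phi$ distribution lies at $c=0$. We keep both terms.

\subsection{Factorization formula in SCET}

The emissions that give a phase of order one or resolve the jet boundary scale as
\begin{align}
n_i\text{ collinear}:&\quad P\,(\theta^2,1,\theta),&&\theta\sim R\ \text{ or }\ \theta\sim1/(bP),\\
n_i\text{ collinear-soft}:&\quad \frac{(\theta^2,1,\theta)}{b\,\max(c,\theta)},&&R\lesssim\theta\ll1,\\
\text{soft}:&\quad (1,1,1)/b ,
\end{align}
in light-cone coordinates along the jet directions $n_i$. We need the following functions, all equal to one at lowest order.
\begin{itemize}
\item $H(\mu)$ is the hard function of $\gamma\gamma\to q\bar q$. It depends on $M$ and $\Delta y$. A sum over photon polarizations is implied in the product $\tilde BH$.

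\item $S(\bm b,\mu)$ is the soft function of two Wilson lines along $n_{1,2}$, with the weight $e^{-i\bm b\cdot\bm k}$ for every emission. It is the fully differential soft function of refs.~\cite{LMP,LiZhu}. By Lorentz invariance it depends only on $b^2$ and $b_\parallel^2$, where $b_\parallel$ is the component of $\bm b$ along the dijet axis in the rest frame of the pair:
\begin{equation}
s\equiv\frac{b_\parallel^2}{b^2}=\frac{c^2}{\cosh^2(\Delta y/2)}\in[0,1].
\end{equation}

\item $S_\perp(b,\mu,\nu)$ is the TMD soft function with the exponential rapidity regulator \cite{LNZ}. By definition it is the leading term of $S$ for $s\to0$, with
\begin{equation}\label{eq:nu}
\nu=\frac{b_0}{|b_\parallel|}=\frac{Me^{-\gamma_E}}{|m|}.
\end{equation}
The logarithms of $\cos\phi_b$ in $S$ are therefore rapidity logarithms.

\item $\mathcal J(N,\mu_j,\mu)$ is the jet function near threshold. It includes the collinear-soft radiation, with the weight $e^{-Nx}$ for each emission outside the jet, and it contains non-global logarithms \cite{BNRS,DKL,CSW}.

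\item $G(N,b,\mu_j;\mu,\zeta)$ is the TMD leading-jet function. Take the collinear states created by the SCET quark field with zero total transverse momentum, and let their hardest jet have momentum fraction $z$ and transverse momentum $\bm j$. Then $G$ is the sum over these states with the weight $z^Ne^{i\bm b\cdot\bm j/z}$. As usual it absorbs the square root of the TMD soft function, which introduces the Collins--Soper scale $\zeta$. It depends only on the length of $\bm b$. Summing over all jets instead of taking the hardest gives the function of ref.~\cite{GSWZ}.
\end{itemize}
The ultraviolet and rapidity divergences of $G$ are those of a TMD fragmentation function \cite{GSWZ}. In terms of the anomaly exponent $F$ \cite{BN} and $\Gamma_c=C_F\gamma_{\rm cusp}=\ab+\mathcal O(\alpha_s^2)$,
\begin{gather}
G\propto\zeta^{-F(b,\mu)/2},\qquad S_\perp\propto\nu^{-2F(b,\mu)},\label{eq:CS}\\
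\frac{\dd\ln G}{\dd\ln\mu}=\Gamma_c\ln\frac{\mu^2}{\zeta}-2\gamma^q,\qquad
\frac{\dd\ln H}{\dd\ln\mu}=-2\Gamma_c\ln\frac{\mu^2}{M^2}+4\gamma^q\equiv\Gamma_H,\qquad
\frac{\dd F}{\dd\ln\mu}=2\Gamma_c .\label{eq:RG}
\end{gather}

Our starting point is two established factorization formulas, specialized to a colorless initial state.

The first is TMD factorization for narrow jets \cite{GSWZ}, which applies for $c\ll1$. Wide-angle soft radiation then changes $m\lambda$ only by $\mathcal O(c)$, so $\lambda=\ln(z_1/z_2)$. Even at large $m$, the emissions with $x\sim1/m$ and $k_\perp\sim1/b$ have angle $\theta\sim c$ and belong to the collinear sector. Momentum conservation gives
\begin{equation}
P\delta\phi=k_{x}-k_{{\rm soft},x}+\frac{j_{1x}}{z_1}+\frac{j_{2x}}{z_2},\qquad p_T=P\sqrt{z_1z_2}.
\end{equation}
The hardest jet is chosen in each collinear sector separately, so the weight in eq.~\eqref{eq:Sigma} is a product over sectors. Hence
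\begin{equation}\label{eq:A}
\Sigma=\tilde B\,H\,G(N_1,b,\mu_j;\mu,M^2)\,G(N_2,b,\mu_j;\mu,M^2)\,\big[1+\mathcal O(c,\kappa)\big].
\end{equation}

The second is the formula of the indirect method \cite{Buffing,CSW}, which applies for $c\gg\kappa$. Then $|m|=cbP\gg1$ forces all radiation outside the jets to be soft, and $c\gg R$ allows the second term of eq.~\eqref{eq:phase} to be dropped at the jet boundary:
\begin{equation}\label{eq:B}
\Sigma=\tilde B\,H\,S(\bm b,\mu)\,\mathcal J(N_1,\mu_j,\mu)\,\mathcal J(N_2,\mu_j,\mu)\,\big[1+\mathcal O(\kappa/c)\big].
\end{equation}
Note that $\kappa/c=\max(1,\xi)/|m|$ does not involve $M$.

We now show that for $|m|\gg\max(1,\xi)$ and \emph{any} $M$,
\begin{equation}\label{eq:overlap}
G(N_1,b,\mu_j;\mu,M^2)\,G(N_2,b,\mu_j;\mu,M^2)=S_\perp(b,\mu,\nu)\,\mathcal J(N_1,\mu_j,\mu)\,\mathcal J(N_2,\mu_j,\mu)\,\big[1+\mathcal O(\kappa/c)\big],
\end{equation}
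with $\nu$ from eq.~\eqref{eq:nu}. Fix $b$, $m$, $\mu_j$ and $\mu$. By eq.~\eqref{eq:CS}, both $GG$ and $S_\perp\mathcal J\mathcal J$ depend on $M$ only through the factor $M^{-2F}$. Their ratio is thus independent of $M$, and we may evaluate it for $P\to\infty$ with $R=\mu_j/P$. In this limit $c=|m|/(bP)\to0$, so eq.~\eqref{eq:A} becomes exact and $S\to S_\perp$. The error of eq.~\eqref{eq:B} stays fixed. Equating the two formulas gives eq.~\eqref{eq:overlap}. Appendix~\ref{app:loop} checks it at one loop.

Next we define the ratio
\begin{equation}\label{eq:Phi}
\Phi(s,b)\equiv\frac{S(\bm b,\mu)}{S_\perp(b,\mu,b_0/|b_\parallel|)}=1+\ab(\mu_b)\Big[\frac{\pi^2}{6}-\Li_2(1-s)\Big]+\mathcal O(\alpha_s^2).
\end{equation}
The scale invariance of eq.~\eqref{eq:B} implies that the anomalous dimension of $S$ depends on $\bm b$ only through $b_\parallel$. It is therefore shared by $S_\perp$, and $\Phi$ is independent of $\mu$. By construction $\Phi\to1$ for $s\to0$ to all orders. The factorization formula is
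\begin{equation}\label{eq:master}
\boxed{\ \Sigma(\bm b)=\tilde B(\bm b)\,H(\mu)\,\Phi(s,b)\,G(N_1,b,\mu_j;\mu,M^2)\,G(N_2,b,\mu_j;\mu,M^2)\ }
\end{equation}
for all $\xi$ and $\phi_b$.

To establish it, divide the directions at $c=\sqrt\kappa$. For $c\le\sqrt\kappa$ we have $\Phi=1+\mathcal O(c^2)$, and eq.~\eqref{eq:master} is eq.~\eqref{eq:A}. For $c\ge\sqrt\kappa$, insert $S=\Phi S_\perp$ into eq.~\eqref{eq:B} and use eq.~\eqref{eq:overlap}. In both cases the error is at most $\mathcal O(\sqrt\kappa)$, so it vanishes uniformly as $\kappa\to0$. On the slice $m=0$ it is $\mathcal O(\kappa)$.

\subsection{Resummation formula}\label{sec:resum}

We count logarithms $L$ in $\ln\Sigma$, so that N$^k$LL accuracy includes the terms $\alpha_s^jL^{j+1-k}$. Setting $\mu=\mu_j$ in eq.~\eqref{eq:master} and using eqs.~\eqref{eq:CS} and \eqref{eq:RG} gives
\begin{equation}\label{eq:res}
\Sigma=\tilde B\,H(\mu_h)\exp\Big[\int_{\mu_h}^{\mu_j}\frac{\dd\mu}{\mu}\,\Gamma_H\Big]\Big(\frac{M^2}{\mu_j^2}\Big)^{-F(b,\mu_j)}\,\Phi(s,b)\,g(N_1,\xi)\,g(N_2,\xi),
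\end{equation}
where $\mu_h\sim M$ and
\begin{equation}
F(b,\mu_j)=F(b,\mu_b)+2\int_{\mu_b}^{\mu_j}\frac{\dd\mu}{\mu}\,\Gamma_c,\qquad g(N,\xi)\equiv G(N,b,\mu_j;\mu_j,\mu_j^2).
\end{equation}
With the input of appendix~\ref{app:anom}, every factor except $g$ is known at NNLL.

For $g$ we find in appendix~\ref{app:loop}, for all $N$ and $\xi$,
\begin{equation}\label{eq:g1}
g=1+\ab\,[c_J+\Delta(N,\xi)]+\mathcal O(\alpha_s^2),\qquad \Delta(N,\xi)=\int_0^\infty\dd x\,w_N(x)\Ji(x\xi).
\end{equation}
Here $c_J=13/4-3\pi^2/8$, $\Ji(u)=\int_u^\infty\dd t\,J_0(t)/t$, and
\begin{equation}
w_N(x)=\Theta(\tfrac12-x)\,p(x)(1-x)^N-\frac2x,\qquad p(x)=\frac{2}{x(1-x)}-3 .
\end{equation}
For $\xi\to\infty$, uniformly in $\mathrm{Re}\,N\ge0$,
\begin{equation}\label{eq:eik}
\Delta(N,\xi)=-2\Lambda(N/\xi)+\mathcal O(\xi^{-1/2}),\qquad \Lambda(v)=\int_0^v\frac{\dd t}{t}\arsinh t .
\end{equation}
This is the collinear-soft function with both terms of eq.~\eqref{eq:phase} retained.

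If $\xi$ and $N$ are of order one, $g$ has no large logarithms, and eqs.~\eqref{eq:res} and \eqref{eq:g1} are a complete NNLL result. To cover the other regions we introduce
\begin{equation}\label{eq:muc}
\mu_c=\frac{b_0\,\mu_j}{\hat N+\sqrt{\hat N^2+\xi^2}},\qquad \hat N=N+e^{-\gamma_E},\qquad \tau=\int_{\mu_j}^{\max(\mu_j,\mu_b)}\frac{\dd\mu}{\mu}\frac{\alpha_s}{\pi}.
\end{equation}
The scale $\mu_c$ is the transverse momentum at which emissions at the jet boundary start to affect the measurement. It is complex for complex $N$. Since $\mathrm{Re}\sqrt{\hat N^2+\xi^2}\ge\mathrm{Re}\,\hat N\ge e^{-\gamma_E}$, it satisfies $|\mu_c|\le\mu_j$. The resummed function is
\begin{align}\label{eq:gres}
g(N,\xi)={}&\exp\Big[-2\int_{\mu_c}^{\mu_b}\frac{\dd\mu}{\mu}\,\Gamma_c\ln\frac{\mu}{\mu_c}\Big]\,U_{\rm NG}(|\mu_c|,\mu_j)\,X(N,\tau)\,\big[1+\ab(\mu_j)\rho(N,\xi)\big],\\
X(N,\tau)={}&D(N,\tau)\exp\Big[C_F\tau\Big(2\ln\frac{\mu_j}{\mu_c}-\frac32\Big)\Big].\notag
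\end{align}
Here $U_{\rm NG}$ is the hemisphere factor of leading non-global logarithms \cite{DS}, also used in ref.~\cite{ZDS}. The function $D$ is the $z^N$ moment of the leading-logarithmic distribution of the hardest jet \cite{DDSS,SW}. Both are specified in appendix~\ref{app:anom}. The remainder $\rho$ makes the expansion of eq.~\eqref{eq:gres} agree with eq.~\eqref{eq:g1}:
\begin{equation}\label{eq:rho}
\rho=c_J+\Delta+\ln^2\frac{\mu_b}{\mu_c}-\ell_+\Big(\Pi_N+2\ln\frac{\mu_j}{\mu_c}-\frac32\Big),\qquad \Pi_N=\int_0^{1/2}\!\dd x\,p(x)\big[(1-x)^N-1\big],
\end{equation}
with $\ell_+=\max[0,\ln(\mu_b/\mu_j)]$. Appendix~\ref{app:loop} shows that $\rho$ is bounded uniformly in $N$ and $\xi$.

There are three regions with large logarithms. We verify that eq.~\eqref{eq:gres} is the NLL result in each.

\paragraph{Region $\xi\gg1$, $|N|\lesssim\xi$.} Energetic partons must stay inside the jet, and each one sources a Wilson line \cite{BNRS,GSWZ}:
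\begin{equation}\label{eq:multi}
G=\sum_{l\ge1}\big\langle\bm J_l(\mu_j,\mu)\otimes\bm U_l(N,b;\mu,\zeta)\big\rangle .
\end{equation}
The function $\bm J_l$ describes $l$ such partons, $\otimes$ integrates over their directions, and the brackets denote the color trace. By eq.~\eqref{eq:eik}, $\bm U_l$ has no large logarithms at $\mu=\mu_b$ and $\zeta=\mu_j^2$. The global part of the anomalous dimension of $\bm J_l$ is $\Gamma_J=\Gamma_c\ln(\mu^2/\mu_j^2)-2\gamma^q$ at this accuracy. Eq.~\eqref{eq:RG} then leaves $\Gamma_c\ln(\mu_j^2/\zeta)=0$ for $\bm U_l$. Only the non-global evolution remains, and $g=U_{\rm NG}(\mu_b,\mu_j)$. This agrees with eq.~\eqref{eq:gres}, because $\mu_c\sim\mu_b$ and $\tau=0$.

\paragraph{Region $|N|\gg\max(1,\xi)$.} Now $\mu_c\simeq\mu_j/\bar N$. Eq.~\eqref{eq:overlap} applies with $M\to\mu_j$, so that $\nu^2=\mu_{c1}\mu_{c2}$. The NLL forms of its factors are \cite{DKL,CSW,LNZ}
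\begin{align}
\mathcal J(N,\mu_j,\mu_j)&=\exp\Big[-2\int_{\mu_c}^{\mu_j}\frac{\dd\mu}{\mu}\,\Gamma_c\ln\frac{\mu}{\mu_c}\Big]U_{\rm NG}(|\mu_c|,\mu_j),\notag\\
S_\perp(b,\mu_j,\nu)&=\exp\Big[2\int_{\mu_b}^{\mu_j}\frac{\dd\mu}{\mu}\,\Gamma_c\ln\frac{\mu^2}{\nu^2}\Big].
\end{align}
The product $S_\perp\mathcal J\mathcal J$ gives the first two factors of eq.~\eqref{eq:gres} for each jet. The large-$N$ limit of $D$ in eq.~\eqref{eq:Dlim} gives $X\to1$.

\paragraph{Region $\xi\ll1$, $N=\mathcal O(1)$.} The measurement of $\bm j$ takes place at angles much larger than $R$. Thus $G$ matches onto the leading-jet function without a transverse momentum measurement, as for inclusive jets \cite{GSWZ}. Tree-level matching suffices at NLL and gives $G=D(N,\tau)$ at $\mu^2=\zeta=\mu_b^2$. Changing $\zeta$ to $\mu_j^2$ has no effect at this accuracy, since $F(b,\mu_b)=\mathcal O(\alpha_s^2)$. Evolution in $\mu$ then gives
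\begin{equation}\label{eq:smallxi}
g=D(N,\tau)\exp\Big[-\int_{\mu_j}^{\mu_b}\frac{\dd\mu}{\mu}\Big(2\Gamma_c\ln\frac{\mu}{\mu_j}+\frac32\ab\Big)\Big].
\end{equation}
Eq.~\eqref{eq:gres} reduces to this, because $\mu_c\sim\mu_j$ and the terms proportional to $\tau\ln(\mu_j/\mu_c)$ cancel.

\medskip
The NNLL terms of $\ln\Sigma$ that we omit are therefore of the form
\begin{equation}\label{eq:omitted}
\alpha_s^2\mathcal L\,(\alpha_s\mathcal L)^k,\qquad \mathcal L=\ln\frac{\max(\mu_j,\mu_b)}{|\mu_c|},\qquad k\ge0 .
\end{equation}
For the $\delta\phi$ distribution $\mathcal L\simeq|\ln\xi|$. All of these statements are perturbative. When $|\mu_c|$ approaches $\Lambda_{\rm QCD}$ the coupling must be frozen or modeled, as in ref.~\cite{ZDS}.

\section{Analytic results}\label{sec:results}

\subsection{The azimuthal decorrelation}

On the slice $m=0$ we have $\Phi=1$. The distribution weighted with $(p_T/P)^{2a}$ is
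\begin{equation}\label{eq:dphi}
\frac{\dd\sigma}{\dd\delta\phi\,\dd P\,\dd y_1\dd y_2}=P\int_0^\infty\frac{\dd b}{\pi}\cos(bP\delta\phi)\,\tilde B\,H(\mu_j)\Big(\frac{M^2}{\mu_j^2}\Big)^{-F(b,\mu_j)}g^2(a,\xi).
\end{equation}
For $\xi\gg1$ and at NLL, $g\to U_{\rm NG}(\mu_b,\mu_j)$. Since $\Gamma_H+2\Gamma_J=2\Gamma_c\ln(M^2/\mu_j^2)$, eq.~\eqref{eq:dphi} then becomes the main formula of ref.~\cite{ZDS}. At NLL and $a=0$ it also reproduces the final-state factor of ref.~\cite{diffractive} on either side of its step.

To see what the limit $\xi\gg1$ leaves out, we first expand to order $\alpha_s$, neglecting the photon transverse momentum. We have
\begin{equation}
\Ji(x\xi)=\int\frac{\dd^2\bm k}{2\pi k^2}\,\Theta(k-x\mu_j)\,e^{i\bm b\cdot\bm k}.
\end{equation}
Integrating over $k_y$ at fixed $k_x=P\delta\phi\neq0$, and writing $r=|\delta\phi|/R$, we obtain
\begin{equation}\label{eq:FO}
\frac1{\sigma_0}\frac{\dd\sigma}{\dd\delta\phi}=\frac{\ab}{|\delta\phi|}\Big[\ln\frac{M^2}{\mu_j^2}+\frac2\pi\int_0^\infty\dd x\,w_a(x)\arcsin\min\Big(1,\frac rx\Big)\Big].
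\end{equation}
The formula of ref.~\cite{ZDS} gives only the first term in the bracket. For $a=0$ and $r\ge1/2$ the second term equals $-3/2-2\ln(2r)$. At $R=0.4$, $\Delta y=0$ and $\delta\phi=0.2$, the bracket is $\ln25-3/2\approx1.72$ instead of $\ln25\approx3.22$. A falling spectrum corresponds to $a>0$ and lowers it further.

After resummation the correction vanishes much more slowly at small $r$. Define
\begin{equation}
\eta=2\ab(\mu_j)\ln\frac{M^2}{\mu_j^2},
\end{equation}
which is of order one whenever $\ln R$ needs to be resummed. We expand in $\alpha_s$ at fixed $\eta$, first taking $0<\eta<1$. The shape of eq.~\eqref{eq:dphi} is then
\begin{equation}\label{eq:shape}
\int_0^\infty\dd\xi\,\cos(r\xi)\,\xi^{-\eta}\,\big[1+2\ab\,\Delta(a,\xi)+\dots\big].
\end{equation}
The first term gives $\Gamma(1-\eta)\sin(\pi\eta/2)\,r^{\eta-1}$. The first-order terms not shown are polynomials in $\ln\xi$ and do not change this power.

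The term with $\Delta$ converges absolutely, because $w_a$ is bounded at $x=0$, $w_a\sim-2/x$ at large $x$, and $\Ji(u)=\mathcal O(u^{-3/2})$ at large $u$. It therefore tends to a constant as $r\to0$. The Mellin transform \eqref{eq:Mellin} gives the relative correction
\begin{equation}\label{eq:power}
2\ab\,C_a(\eta)\Big(\frac{|\delta\phi|}{R}\Big)^{1-\eta},\qquad C_a(\eta)=\frac{\Gamma(\eta/2)}{\sqrt\pi\,(1-\eta)\,\Gamma\big(\frac{1+\eta}2\big)}\int_0^\infty\dd x\,x^{\eta-1}w_a(x).
\end{equation}
The coefficient is strictly negative for real $a\ge0$. Indeed $w_a\le w_0$, and $w_0$ is positive only on $(1/3,1/2)$. That interval contributes less than $1/2$ to the integral, while $x>1/2$ contributes less than $-2$. For $\alpha_s=0.2$, $R=0.4$ and $\Delta y=0$ one has $\eta\approx0.55$, so the correction falls roughly as $\sqrt{\delta\phi/R}$.

As $\eta\to1$ the suppression disappears. For $\eta\ge1$ the first term of eq.~\eqref{eq:shape} diverges at $\xi=0$. The running coupling makes the integral finite, but the region $\xi\lesssim1$ then contributes at leading power however small $\delta\phi$ is. A formula derived for $\xi\gg1$ no longer controls the peak. Eq.~\eqref{eq:dphi} covers this region, and it converges there for every $\eta$ even at fixed coupling, because $g^2\sim\exp(-2\ab\ln^2\xi)$ by eq.~\eqref{eq:smallxi}.

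The same expansion bounds the effect of the omitted terms \eqref{eq:omitted}. For the cross section with $|\delta\phi|<rR$ and $r\le1$, the cosine in eq.~\eqref{eq:shape} is replaced by $\sin(r\xi)/\xi$, which is at most $\min(1,1/\xi)$ in size. Each omitted term is of order $\alpha_s^2$ or higher and grows at most like a power of $|\ln\xi|$. Its contribution is bounded by integrals
\begin{equation}
\int_0^\infty\dd\xi\,\min(1,1/\xi)\,\xi^{-\eta}\,|\ln\xi|^k<\infty\qquad(0<\eta<1).
\end{equation}
At fixed $\eta$ in this range, the error of the cumulative distribution is thus $\mathcal O(\alpha_s^2)$ relative to $\sigma(|\delta\phi|<R)$, uniformly on $0\le|\delta\phi|\le R$. The corresponding error of the NLL formulas is $\mathcal O(\alpha_s)$.

\subsection{The azimuthal integral and the relation between the two methods}

We now take $a=0$ and $\xi\gg1$. Then $g(N_2,\xi)=g(N_1,\xi)^*$ and $N_1/\xi=i\cos\phi_b/R$. For real $t$, the real part of $\arsinh(it+0)$ vanishes if $|t|\le1$ and equals $\arcosh|t|$ otherwise. Eqs.~\eqref{eq:Phi} and \eqref{eq:eik} give the one-loop angular dependence
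\begin{align}
\Phi\,|g|^2&=1+\ab\Big[2c_J+\frac{\pi^2}6-\Li_2(1-s)-4A\Big(\frac cR\Big)\Big],\label{eq:angular}\\
A(t)&=\Theta(t-1)\int_1^t\frac{\dd u}{u}\arcosh u\ \xrightarrow{\ t\gg1\ }\ \frac12\ln^2(2t)-\frac{\pi^2}{24}.\notag
\end{align}

This explains the azimuthal divergence. The indirect method uses the large-$t$ form of $A$ for all directions, and with it the term $-2\ab\ln^2(2c/R)$. With scales independent of $\phi_b$, it exponentiates the cross term $-4\ab\ln(1/R)\ln(2c)$ but not the term $-2\ab\ln^2(2c)$. The resulting factor $c^{-4\ab\ln(1/R)}$ is not integrable when $4\ab\ln(1/R)\ge1$. To leading order in $\ln R$, this is the condition $\eta\ge1$ at which the direct method also loses control.

In eq.~\eqref{eq:gres} the full square is exponentiated, and it stops varying at $c\sim R$. At fixed $b$, the scale $\mu_c$ is a continuous function of $\phi_b$ that never vanishes, and $\rho$ and $\Phi$ are bounded. The azimuthal integral and all its harmonics are therefore finite, with no prescription for the angular integration.

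Eq.~\eqref{eq:angular} is flat for $c<R$, up to terms of order $R^2$. We now show that this remains true at NNLL, at finite $N_c$ and including subleading non-global and clustering logarithms. Those logarithms need not be computed, because they cancel in the ratio of two directions.

Let $c=\mathcal O(R)$ and set $\mu=\mu_b$ in eq.~\eqref{eq:multi}. The evolved functions $\bm J_l$ contain all powers of $L=\ln(\mu_j/\mu_b)$, and they do not depend on $N$. At NNLL, $N$ therefore enters only through the one-loop term of $\bm U_l$. For partons in directions $\bm\theta_j$ with color charges $\bm T_j$,
\begin{align}
\bm U_l(N)-\bm U_l(0)&=\frac{\alpha_s}{\pi}\int\frac{\dd^2\bm\theta}{\pi}\,\Theta_{\rm out}\bm W_l(\bm\theta)\int_0^\infty\frac{\dd x}{x}\,(e^{-Nx}-1)\,e^{-ixP\bm b\cdot\bm\theta},\\
\bm W_l(\bm\theta)&=\Big(\sum_{j=1}^l\bm T_j\,\frac{\bm\theta-\bm\theta_j}{|\bm\theta-\bm\theta_j|^2}\Big)^2 ,\notag
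\end{align}
where $\Theta_{\rm out}$ restricts the gluon to lie outside the jet. The $x$ integral equals $-\ln[(N+iP\bm b\cdot\bm\theta)/(0+iP\bm b\cdot\bm\theta)]$.

Since $G$ is invariant under rotations about the jet axis, we may average this over the direction of $\bm b$ in the plane transverse to that axis. Using
\begin{equation}
\int_0^{2\pi}\frac{\dd\psi}{2\pi}\ln(N+iu\cos\psi)=\ln\frac{N+\sqrt{N^2+u^2}}2 ,
\end{equation}
the average is $-\arsinh[N/(bP\theta)]$. It falls as $1/\theta$, so the difference has no rapidity divergence.

The anti-$k_T$ algorithm does not declare a jet complete while a softer particle remains within distance $R$ of its axis. Hence $\Theta_{\rm out}=0$ for $\theta<R$, whatever the configuration of the energetic partons. Define
\begin{equation}
\omega(\theta)=\frac{\theta^2}{C_F}\,\frac{\sum_l\langle\bm J_l\otimes\Theta_{\rm out}\bm W_l\rangle}{\sum_l\langle\bm J_l\otimes\bm 1\rangle}\bigg|_{\mu=\mu_b}=1+\mathcal O(\alpha_sL).
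\end{equation}
This function is real, because $\bm J_l$ and $\bm W_l$ are Hermitian. It is needed only with leading non-global evolution. We obtain
\begin{equation}
\frac{G(N)}{G(0)}=1-2\ab(\mu_b)\int_R^\infty\frac{\dd\theta}{\theta}\,\omega(\theta)\arsinh\frac{N}{bP\theta}.
\end{equation}
For $N=\pm im$ the imaginary parts cancel between the two jets. With $\Phi=1+\mathcal O(R^2)$ and an isotropic $\tilde B$, this gives
\begin{equation}\label{eq:wedge}
\frac{\Sigma(b,\phi_b)}{\Sigma(b,\pi/2)}=1-4\ab(\mu_b)\,\Theta(c-R)\int_R^c\frac{\dd\theta}{\theta}\,\omega(\theta)\arcosh\frac c\theta+\mathcal O\big(\alpha_s^2(\alpha_sL)^k\big),
\end{equation}
up to power corrections. At NNLL the direct method thus gives the two-dimensional transform throughout the wedge $|\cos\phi_b|<R$. The indirect method gives its asymptotic form far outside the wedge, and eq.~\eqref{eq:wedge} describes the transition.

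\section{Conclusion}\label{sec:concl}

We have derived a factorization formula for both components of the dijet imbalance in photon fusion, for standard anti-$k_T$ jets. It assumes only that the jets are narrow and nearly back to back. The direct and indirect methods are limits of it, and both lose control when the Sudakov exponent $\eta$ reaches one. The resummed formula is finite for all $\eta$. For the azimuthal decorrelation it is NNLL accurate at $\delta\phi\sim R$ and includes the corrections of order $(\delta\phi/R)^{1-\eta}$ to the result of ref.~\cite{ZDS}.

We have not computed the terms \eqref{eq:omitted}, so the accuracy is below NNLL where $\mathcal L$ is large. Including them requires two-loop non-global evolution with clustering \cite{BHS} and next-to-leading evolution of the hardest jet. We also make no comparison with data. That would need matching to fixed order, a model of hadronization, and the other production mechanisms, since photon fusion accounts for only about a tenth of the measured rate \cite{ZDS}.

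\appendix

\section{One-loop soft and leading-jet functions}\label{app:loop}

\paragraph{Soft function.} In the rest frame of the pair, a gluon with transverse momentum $k$ and rapidity $y$ relative to the dijet axis has density $2\ab\,\dd y\,\dd k/k$. Let $b_\perp^2=b^2-b_\parallel^2$. At $b_\perp=0$, $S$ is the threshold soft function $1+\ab\,[\frac12\ln^2(\mu^2b_\parallel^2/b_0^2)+\pi^2/12]$. The dependence on $b_\perp$ is
\begin{equation}
4\ab\int_0^\infty\frac{\dd k}{k}\,K_0(|b_\parallel|k)\,[J_0(b_\perp k)-1]=\ab\Li_2\Big(1-\frac1s\Big),
\end{equation}
as one sees by expanding $J_0$ and integrating term by term. This reproduces the known result \cite{LMP}. With $\Li_2(1-1/s)=-\Li_2(1-s)-\frac12\ln^2s$ and $\ln(\mu^2/\nu^2)=L_b+\ln s$, the sum splits into eq.~\eqref{eq:Phi} and
\begin{equation}\label{eq:Sperp}
S_\perp=1+\ab\Big[-\frac12L_b^2+L_b\ln\frac{\mu^2}{\nu^2}-\frac{\pi^2}{12}\Big].
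\end{equation}

\paragraph{Leading-jet function.} Let the softer of two partons have momentum fraction $x<1/2$, set $z=1-x$, and let $\bm k$ be their relative transverse momentum. Adding the cases of a softer gluon and a softer quark, the measure in $d=4-2\epsilon$ is
\begin{equation}
\frac{\ab}{2}\,\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\,\frac{\dd k^2}{(k^2)^{1+\epsilon}}\,\dd x\,[p(x)-\epsilon].
\end{equation}
The partons form one jet if $k<k_0=xz\mu_j$, and the weight is then one. The weight can be written for all $k$ as
\begin{equation}
z^Ne^{i\bm b\cdot\bm k/z}+\Theta(k_0-k)(1-z^N)+\Theta(k_0-k)\,z^N\big(1-e^{i\bm b\cdot\bm k/z}\big).
\end{equation}
The first term gives the one-loop $q\to q$ and $q\to g$ TMD fragmentation functions \cite{ESV}, restricted to $z>1/2$. It carries the soft subtraction and the ultraviolet renormalization. The other two terms are elementary. With all $x$ integrals over $(0,1/2)$, the three contributions are
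\begin{align}
T_1&=\frac\ab2\Big\{\int\dd x\Big[\Big(\frac1\epsilon+L_b\Big)p\,(1-z^N)+(p\ln z^2+1)z^N\Big]-\frac{L_b^2}2+L_b\Big(\frac32+\ln\frac{\mu^2}{\zeta}\Big)-\frac{\pi^2}{12}\Big\},\notag\\
T_2&=\frac\ab2\int\dd x\,(1-z^N)\Big[1-p\,\Big(\frac1\epsilon+\ln\frac{\mu^2}{k_0^2}\Big)\Big],\notag\\
T_3&=\ab\int\dd x\,p\,z^NI(x\xi),\qquad I(u)=\int_0^u\frac{\dd t}{t}[1-J_0(t)]=\Ji(u)+\ln\frac{u}{b_0}.
\end{align}
The infrared poles cancel. Using $\int\dd x\,(p\ln z^2+1)=7/2-\pi^2/3-3\ln2$, we find
\begin{align}\label{eq:G1}
G=1&+\frac\ab2\Big[-\frac{L_b^2}2+L_b\Big(\frac32+\ln\frac{\mu^2}\zeta\Big)+\frac72-\frac{5\pi^2}{12}-3\ln2\Big]\notag\\
&+\ab\int_0^{1/2}\dd x\,p(x)\Big[z^N\Ji(x\xi)+\ln\frac{x\xi}{b_0}\Big].
\end{align}

To simplify this we use the Mellin transform
\begin{equation}\label{eq:Mellin}
\int_0^\infty\dd u\,u^{\sigma-1}\Ji(u)=\frac{2^\sigma\,\Gamma(1+\sigma/2)}{\sigma^2\,\Gamma(1-\sigma/2)}=\frac{b_0^\sigma}{\sigma^2}+\mathcal O(\sigma).
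\end{equation}
Its limit $\sigma\to0$ implies $\int_0^{b_0}\dd u\,I(u)/u=-\int_{b_0}^\infty\dd u\,\Ji(u)/u$. With $\ell=\ln(\xi/b_0)$ we then have
\begin{align}
\int_0^{1/2}\frac{2\,\dd x}{x}I(x\xi)&=(\ell-\ln2)^2-\int_{1/2}^\infty\frac{2\,\dd x}{x}\Ji(x\xi),\notag\\
\int_0^{1/2}\dd x\Big(p-\frac2x\Big)(\ell+\ln x)&=\ell\Big(2\ln2-\frac32\Big)-\frac{\pi^2}6-\ln^22+\frac32(1+\ln2).
\end{align}
Inserting these into eq.~\eqref{eq:G1} at $\mu^2=\zeta=\mu_j^2$, where $L_b=2\ell$, gives eq.~\eqref{eq:g1}.

\paragraph{The limit $\xi\to\infty$.} The Laplace transform of $\Ji(t\xi)$ is $\arsinh(N/\xi)/N$. Integrating it over $N$ gives
\begin{equation}
\int_0^\infty\frac{2\,\dd t}{t}\,(e^{-Nt}-1)\Ji(t\xi)=-2\Lambda(N/\xi).
\end{equation}
The substitution $x=1-e^{-t}$ in the first term of $w_N$ then yields
\begin{equation}
\Delta+2\Lambda=\int_0^{\ln2}\!\dd t\,e^{-Nt}\Big[\frac{2\Ji(x\xi)}{x}-\frac{2\Ji(t\xi)}{t}-3e^{-t}\Ji(x\xi)\Big]-\int_{\ln2}^\infty\frac{2\,\dd t}{t}\,e^{-Nt}\Ji(t\xi).
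\end{equation}
We have $\partial_x[\Ji(x\xi)/x]=-[\Ji(x\xi)+J_0(x\xi)]/x^2$ and $0\le t-x\le t^2/2$. Both $|\Ji(u)|$ and $|J_0(u)|$ are bounded by a multiple of $u^{-1/2}$. The bracket is therefore $\mathcal O((t\xi)^{-1/2})$. Since $|e^{-Nt}|\le1$, both integrals are $\mathcal O(\xi^{-1/2})$, which proves eq.~\eqref{eq:eik}. In terms of $y=\arsinh v$,
\begin{equation}\label{eq:Lambda}
2\Lambda(v)=y^2+2y\ln(1-e^{-2y})-\Li_2(e^{-2y})+\frac{\pi^2}6 .
\end{equation}

\paragraph{Boundedness of $\rho$.} For $\xi\ge b_0$ we have $\ell_+=0$ and $\ln(\mu_b/\mu_c)=\arsinh(\hat N/\xi)$. In the half-plane $\mathrm{Re}\,v\ge0$, the difference $2\Lambda(v)-\arsinh^2v$ is bounded by eq.~\eqref{eq:Lambda}, and $\arsinh^2v$ is uniformly continuous. Together with eq.~\eqref{eq:eik}, this bounds $\rho$.

For $\xi\le b_0$ we have $\ell_+=-\ell$. We insert $\Ji(u)=-\ln(u/b_0)+\mathcal O(u^2)$ into eq.~\eqref{eq:G1}. All powers of $\ell$ cancel in eq.~\eqref{eq:rho}, leaving
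\begin{equation}
\rho=\ln^2\frac{\mu_j}{\mu_c}+\int_0^{1/2}\dd x\,p(x)(1-z^N)\ln x+\mathcal O(1).
\end{equation}
Both terms are bounded at finite $N$. At large $N$ they are $\ln^2\bar N+\mathcal O(1)$ and $-\ln^2\bar N+\mathcal O(1)$, so their sum is bounded.

\paragraph{Checks.} For $N=0$ and $\xi\to0$ the second line of eq.~\eqref{eq:G1} vanishes, and the first is the WTA jet function of ref.~\cite{GSWZ}. For $N=0$ and $\xi\to\infty$ we get $g=1+\ab c_J$, which is the anti-$k_T$ jet function of ref.~\cite{Ellis} at $\mu=\mu_j$.

Next, the one-loop threshold function is $\mathcal J(N,\mu_j,\mu_j)=1+\ab\,[c_J-\ln^2\bar N-\pi^2/8]$. Multiplying it by the square root of eq.~\eqref{eq:Sperp} at $\nu=\mu_j/\bar N$ gives $1+\ab\,[c_J-\ln^2(2N/\xi)-\pi^2/6]$. This matches the large-$v$ limit of eq.~\eqref{eq:Lambda} and confirms eq.~\eqref{eq:overlap}.

Finally, take $\Delta y=0$, where the region outside narrow jets is $|y|<Y=\ln(2/R)$. Direct integration gives the one-loop difference between $\phi_b=0$ and $\phi_b=\pi/2$ as
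\begin{equation}
-2\ab\int_{-Y}^Y\dd y\,\ln|2\sinh y|=\ab\Big(-2Y^2+\frac{\pi^2}3\Big)+\mathcal O(R^2).
\end{equation}
Eq.~\eqref{eq:angular} gives the same value, with one half of the constant coming from $\Phi$ and the other from $A$.

\section{Hard function and anomalous dimensions}\label{app:anom}

For massless quarks the tree amplitude requires opposite photon helicities, so the azimuthally averaged one-loop hard function is the unpolarized one. It follows from the coefficient for $q\bar q\to\gamma\gamma$ in ref.~\cite{Catani}, converted to the $\overline{\rm MS}$ scheme. With $L_h=\ln(\mu^2/M^2)$ and $v=1/(1+e^{\Delta y})$,
\begin{align}
H&=1+\frac\ab2\Big[-L_h^2-3L_h-7+\frac{7\pi^2}6+\frac{h(v)+h(1-v)}{v^2+(1-v)^2}\Big],\\
h(v)&=(1+v^2)\ln^2v+(1-v)(3-v)\ln v .\notag
\end{align}

We expand anomalous dimensions as $\gamma=\sum_k\gamma_k(\alpha_s/4\pi)^{k+1}$. NNLL accuracy requires the three-loop running coupling and the coefficients \cite{BN,BNir}
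\begin{align}
\gamma_0^{\rm cusp}={}&4,\qquad \gamma_1^{\rm cusp}=\Big(\frac{268}9-\frac{4\pi^2}3\Big)C_A-\frac{80}9T_Fn_f,\qquad \gamma^q_0=-3C_F,\notag\\
\gamma_2^{\rm cusp}={}&C_A^2\Big(\frac{490}3-\frac{536\pi^2}{27}+\frac{44\pi^4}{45}+\frac{88\zeta_3}3\Big)+C_AT_Fn_f\Big(-\frac{1672}{27}+\frac{160\pi^2}{27}-\frac{224\zeta_3}3\Big)\notag\\
&+C_FT_Fn_f\Big(-\frac{220}3+64\zeta_3\Big)-\frac{64}{27}T_F^2n_f^2,\notag\\
\gamma_1^q={}&C_F^2\Big(-\frac32+2\pi^2-24\zeta_3\Big)+C_FC_A\Big(-\frac{961}{54}-\frac{11\pi^2}6+26\zeta_3\Big)+C_FT_Fn_f\Big(\frac{130}{27}+\frac{2\pi^2}3\Big),\notag\\
F(b,\mu_b)={}&\Big(\frac{\alpha_s(\mu_b)}{4\pi}\Big)^2C_F\Big[\Big(\frac{808}{27}-28\zeta_3\Big)C_A-\frac{224}{27}T_Fn_f\Big].
\end{align}

The non-global factor $U_{\rm NG}(\mu_1,\mu_2)$ depends only on $u=\int_{\mu_1}^{\mu_2}(\dd\mu/\mu)\,\alpha_s/(2\pi)$. In our formulas $u\ge0$. A large-$N_c$ fit is \cite{DS}
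\begin{equation}
U_{\rm NG}\simeq\exp\Big[-C_FC_A\frac{\pi^2}3u^2\,\frac{1+(0.85\,C_Au)^2}{1+(0.86\,C_Au)^{1.33}}\Big].
\end{equation}

Let $Q_i(z,\tau)$ be the probability that all jets from parton $i$ have momentum fraction below $z$. It starts from $Q_i(z,0)=\Theta(z-1)$ and obeys \cite{DDSS,SW}
\begin{equation}
\partial_\tau Q_i(z)=\sum_{(jk)}\frac1{1+\delta_{jk}}\int_0^1\dd x\,\hat P_{i\to jk}(x)\Big[Q_j\Big(\frac zx\Big)Q_k\Big(\frac z{1-x}\Big)-Q_i(z)\Big].
\end{equation}
The sum runs over unordered pairs, and $\hat P$ are the unregularized splitting functions, with $\hat P_{q\to qg}=C_F(1+x^2)/(1-x)$. The moment used in eq.~\eqref{eq:gres} is $D(N,\tau)=\int z^N\dd Q_q(z,\tau)$. A jet with $z>1/2$ is necessarily the hardest, so at large $N$ the evolution is that of an inclusive quark fragmentation function. Hence
\begin{equation}\label{eq:Dlim}
D=1+C_F\tau\,\Pi_N+\mathcal O(\tau^2),\qquad D\ \xrightarrow{\ |N|\to\infty\ }\ \exp\Big[C_F\tau\Big(\frac32-2\ln\bar N\Big)\Big].
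\end{equation}

\end{document}
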